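\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corol}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\begin{document}
\title{A short proof that sparse equations\\ cannot express parity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Biskup, Paredaens, Schwentick and Van den Bussche proved that the nested
relational algebra remains unable to express parity when it is allowed to solve
\emph{sparse} equations, that is, equations with polynomially many solutions.
Their proof rests on Bochert's theorem on primitive permutation groups. We give
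a short, self-contained proof in which a halving argument replaces the group
theory. It also shows that parity requires exponentially many solutions, and
that on monadic databases sparse equations define only first-order queries.
\end{abstract}

\section{Introduction}

Imagine being handed a finite set, without any order on it, and being asked
whether its cardinality is even. We could look for a way to split the set into
pairs, which amounts to solving a relational algebra equation for an unknown
binary relation. If this equation has a solution, however, it has a great many,
since any permutation of the set turns one pairing into another. Could a
cleverer use of equations get by with few solutions?

Biskup, Paredaens, Schwentick and Van den Bussche \cite{bpsv} showed that it
cannot. They added to the nested relational algebra an operator that returns
all solutions of an equation, and called an equation \emph{sparse} if its
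variables are flat and it has only polynomially many solutions. Their main
theorem says that no expression built with sparse equations, however deeply
these are nested, expresses parity. It generalizes the fact that parity has no
implicit definition \cite{kolaitis}, and parallels a theorem of Suciu and
Paredaens on the powerset algebra \cite{sp}.

Their proof starts from the large automorphism group that a solution of a sparse
equation must have. A case analysis, modeled on an argument of Liebeck and
using Bochert's theorem, shows that this group induces at least the alternating
group on all but a constant number of elements. A second argument passes from
the even permutations to all permutations. The equations are then eliminated
one by one, and the proof ends with an appeal to the theorem of Paredaens and
Van Gucht \cite{pvg} that nesting adds no power for flat queries.

In current terminology, the first two steps show that solutions have
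\emph{supports} of constant size, and there are other ways to obtain such
supports. Blass, Gurevich and Shelah \cite{bgs} proved a combinatorial support
theorem in order to show that parity is not in choiceless polynomial time. Work
on symmetric circuits, such as \cite{ddps}, quotes the classification of the
subgroups of small index in the symmetric group \cite[Theorem~5.2B]{dm}. We also
mention Chakraborty et al.\ \cite{cfgm}, who characterized the Boolean functions
with polynomially many isomorphic copies.

Our point is that none of this is needed here, because supports of
\emph{logarithmic} size are both easy to get and good enough. Among any $2^m$
relations, there is one that can be told from all the others by asking about $m$
tuples. If the relations are the permuted copies of a solution, then a
permutation that fixes those tuples has to fix that copy. So, on a domain of
size $n$, solutions are described by $O(\log n)$ elements. Quantifying over
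these elements yields a first-order sentence of quantifier rank $O(\log n)$,
which is far too small to tell $n$ from $n+1$.

Two of our ingredients are borrowed. The fact about $2^m$ relations is the
\emph{halving argument} for teaching sets in learning theory
\cite{dsz,wy}; see \cite[Section~1.2]{mswy}. To handle nested relations we use
set-builder terms, as is customary for sets with atoms \cite{ks}; related
devices underlie the proofs of the Paredaens--Van Gucht theorem by Wong
\cite{wong} and Van den Bussche \cite{vdb}. What we contribute is the use of
halving to produce supports, and the observation that these supports suffice.
Both ingredients are proved below. The only fact we import for the main theorem
is the textbook one that a sentence of quantifier rank $q$ cannot count beyond
$q$.

After the definitions in Section~\ref{secprelim}, we give the halving argument
in Section~\ref{secsupports} and translate expressions into logic in
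Section~\ref{secformulas}. The theorem and two corollaries follow in
Section~\ref{secparity}.

\section{Preliminaries} \label{secprelim}

We use the definitions of \cite{bpsv}. Let $D$ be a nonempty finite domain. A
value of type $0$ is an element of $D$, and a value of type
$(\tau_1,\dots,\tau_k)$ is a relation: a set of $k$-tuples whose $i$th
components have type $\tau_i$. Types $(0,\dots,0)$ are called \emph{flat}. A
\emph{database} provides a domain $D$ and a relation of the right type for each
name in some finite schema.

The expressions of the \emph{equation algebra} are built from relation names and
the symbol $D$ by union, difference, product, projection, equality selection
$\sigma_{i=j}$ on columns of any type, and three further operators.
\begin{itemize}
\item
The \emph{nesting} $\nu_I(R)$ appends to each $\bar x \in R$ one new component,
the set of all $(y_i)_{i \in I}$ such that $\bar y \in R$ agrees with $\bar x$
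outside $I$.
\item
The \emph{unnesting} $\mu_i(R)$ consists of the concatenations $(\bar x,\bar y)$
with $\bar x \in R$ and $\bar y \in x_i$.
\item
The \emph{solution expression} $\{(X_1,\dots,X_p) \mid e_1 = e_2\}$ binds the
names $X_1,\dots,X_p$, the \emph{variables} of the equation $e_1=e_2$. Given a
database for the remaining free names, it returns all \emph{solutions}: the
tuples of relations on $D$ that, as values of the variables, make $e_1$ and
$e_2$ equal.
\end{itemize}
Here $e_1$ and $e_2$ may themselves contain equations. All operators commute
with isomorphisms, so an automorphism of a database maps solutions to solutions.

\begin{definition}
An equation is \emph{sparse} if its variables are flat and, on all databases for
its free names, the number of solutions is bounded by a polynomial in the size
of the database. An expression is sparse if all its equations are.
\end{definition}

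Throughout, $\cal S$ is a \emph{monadic} schema, meaning that all its names have
type $(0)$, and $B$ is a database over $\cal S$ with domain $D$. An expression
\emph{over} $\cal S$ has its free names in $\cal S$. It \emph{expresses parity}
if its result is nonempty exactly when the input set, which may be $D$ or a
relation of $\cal S$, has even cardinality. On a first reading one may take
$\cal S$ empty, so that every permutation of $D$ is an automorphism of $B$.

Call an expression \emph{$m$-bounded at size $n$} if none of its equations has
more than $2^m$ solutions on any database with $n$ elements. Flat databases over
a fixed schema have size polynomial in $n$. Hence, for each sparse $e$ over
$\cal S$ there is an $\ell \geq 1$ such that
\begin{equation} \label{bounded}
\text{$e$ is $m$-bounded at size $n$ whenever $n \geq 2$ and
$m \geq \ell \log_2 n$.}
\end{equation}

The \emph{color} of an element of $B$ is the set of names in $\cal S$ whose
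relations contain it. We use the following standard fact \cite{ef}.

\begin{lemma} \label{game}
Suppose that, for each color, two databases over $\cal S$ have equally many
elements of that color or both have at least $q$. Then they satisfy the same
first-order sentences of quantifier rank at most $q$.
\end{lemma}

Indeed, in the $q$-round Ehrenfeucht--Fra\"\i ss\'e game, a new element can
always be answered by a new element of the same color.

\section{Supports} \label{secsupports}

\begin{definition}
A set $P \subseteq D$ is a \emph{support} of a relation $R$ on $D$ if every
automorphism of $B$ that fixes $P$ pointwise maps $R$ to itself.
\end{definition}

The next lemma is our source of small supports, and the heart of the proof.

\begin{lemma} \label{halving}
Let $G$ be a group of permutations of $D$, and let $A$ be a tuple of flat
relations on $D$, of arity at most $r$. If $A$ has at most $2^m$ images under
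$G$, then there is a set $Q$ of at most $rm$ elements such that every $g \in G$
that fixes $Q$ pointwise fixes $A$.
\end{lemma}
\begin{proof}
Start with all images of $A$ as candidates. As long as two candidates remain,
choose a question ``is $\bar a$ in the $i$th relation?''\ on which they
disagree, and keep only the candidates that give the less frequent answer
(either answer, in case of a tie). At least one candidate survives, and at most
half of them do. So after at most $m$ questions a single candidate $A'$ is left,
and no other image answers all these questions as $A'$ does.

Let $Q'$ be the set of the at most $rm$ elements mentioned in the questions. If
$g \in G$ fixes $Q'$ pointwise, then $g(A')$ is an image that gives the same
answers as $A'$, so $g(A') = A'$. Finally, write $A = h(A')$ with $h \in G$, and
take $Q = h(Q')$.
\end{proof}

A flat relation with a given support can be defined from the elements of that
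support.

\begin{lemma} \label{definable}
For all $r$ and $s$ there is a finite set $\Theta_{r,s}$ of quantifier-free
formulas $\theta(x_1,\dots,x_r,z_1,\dots,z_s)$ over $\cal S$ such that, on every
$B$, the flat $r$-ary relations having a support of size at most $s$ are exactly
the relations $\{\bar a \mid B \models \theta(\bar a,\bar c)\}$ with
$\theta \in \Theta_{r,s}$ and $\bar c \in D^s$.
\end{lemma}
\begin{proof}
Take one formula from each of the finitely many equivalence classes of
quantifier-free formulas in these variables. A relation defined with parameters
$\bar c$ is supported by them. Conversely, let $\bar c$ contain a support of
$R$. If $(\bar a,\bar c)$ and $(\bar b,\bar c)$ satisfy the same atomic
formulas, then some automorphism of $B$ maps the first to the second, so $R$
contains both $\bar a$ and $\bar b$ or neither. Membership in $R$ is thus a
Boolean combination of atomic formulas with parameters $\bar c$.
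\end{proof}

\begin{remark}
Lemma~\ref{halving} depends on flatness, so it does not replace the general
support theorems mentioned in the Introduction. For example, an orbit of linear
orders under the alternating group is a nested relation with only two images,
yet every transposition moves it.
\qed
\end{remark}

\section{From expressions to formulas} \label{secformulas}

In this section, \emph{formulas} are second-order formulas over $\cal S$ with
flat relation variables, where each relation variable $X$ carries a positive
integer \emph{weight} $w(X)$. We evaluate them on $B$ at a \emph{level}
$m \geq 1$. Individual variables range over $D$ as usual, but
\begin{center}
$X$ ranges only over relations with a support of size at most $w(X)\,m$.
\end{center}
Bound variables are tacitly renamed, keeping their weights, to avoid clashes.

To denote nested values we use \emph{terms}. A term of type $0$ is an individual
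variable. A term of type $(\tau_1,\dots,\tau_k)$ is a finite union of
\emph{comprehensions}
$$ \{\bar u \mid \bar v : \varphi\}, $$
where $\bar u=(u_1,\dots,u_k)$ with $u_i$ a term of type $\tau_i$, $\bar v$ is a
list of variables of either kind, and $\varphi$ is a formula. The comprehension
binds $\bar v$. It denotes the set of values taken by $\bar u$ as $\bar v$ runs
through those values in its range that satisfy $\varphi$. A flat relation name
$X$, used as a term, abbreviates $\{\bar x \mid \bar x : X(\bar x)\}$.

\begin{example}
For binary $X$, the nesting $\nu_2(X)$ is denoted by the term
$$ \bigl\{ \bigl(x,\,y,\,\{(z) \mid z : X(x,z)\}\bigr) \bigm|
x,y : X(x,y) \bigr\}. $$
Although its value is nested, all its variables range over $D$.
\qed
\end{example}

\begin{lemma} \label{equality}
For terms of matching types, the conditions $\bar u \in t$ and $t = t'$ can be
written as formulas.
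\end{lemma}
\begin{proof}
We use induction on the type of $t$. For type $0$, equality is atomic. For
$t = \bigcup_j \{\bar u_j \mid \bar v_j : \varphi_j\}$, put
\begin{align*}
\bar u \in t \quad &:\Leftrightarrow \quad
\textstyle\bigvee_j \exists \bar v_j\,(\varphi_j \land \bar u = \bar u_j), \\
t \subseteq t' \quad &:\Leftrightarrow \quad
\textstyle\bigwedge_j \forall \bar v_j\,(\varphi_j \to \bar u_j \in t'),
\end{align*}
where $\bar u = \bar u_j$ is a conjunction of equalities at smaller types.
Equality is mutual inclusion.
\end{proof}

Now fix an expression $e$ over $\cal S$ whose variables are flat, of arity at
most $r$. We may assume that different equations have different variables.
Working from the outside in, give each variable of an equation the weight $w+r$,
where $w$ is the sum of the weights of the variables of all enclosing equations.

\begin{proposition} \label{translation}
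For each subexpression $f$ of $e$ there is a term $t_f$, with no free variables
other than those of $f$, that has the following property. If $e$ is $m$-bounded
at size $|D|$, then $t_f$, evaluated on $B$ at level $m$, equals $f$ for all
values of the free variables within their ranges.
\end{proposition}
\begin{proof}
We use induction on $f$. A relation name is its own term, and $D$ is
$\{(x) \mid x : x=x\}$.

For the operators of the nested relational algebra, we just write out their
definitions, using Lemma~\ref{equality}. Let $t$ be the term for the first
operand, and $t'$ the term for the second if there is one. Union gives
$t \cup t'$. In the other cases, replace each comprehension
$\{\bar u \mid \bar v : \varphi\}$ of $t$ as follows.
\begin{itemize}
\item
For difference, by $\{\bar u \mid \bar v : \varphi \land \bar u \notin t'\}$.
\item
For $\sigma_{i=j}$, by $\{\bar u \mid \bar v : \varphi \land u_i = u_j\}$.
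\item
For $\pi_I$, by $\{(u_i)_{i \in I} \mid \bar v : \varphi\}$.
\item
For product, by the union of
$\{(\bar u,\bar u') \mid \bar v,\bar v' : \varphi \land \varphi'\}$ over the
comprehensions $\{\bar u' \mid \bar v' : \varphi'\}$ of $t'$.
\item
For $\mu_i$, as for product, with $u_i$ in the role of $t'$.
\item
For $\nu_I$, by $\{(\bar u,t^*) \mid \bar v : \varphi\}$, where $t^*$ is the
union of
$$ \textstyle \{(u'_i)_{i \in I} \mid \bar v' :
\varphi' \land \bigwedge_{j \notin I} u'_j = u_j\} $$
over the comprehensions $\{\bar u' \mid \bar v' : \varphi'\}$ of a renamed copy
of $t$.
\end{itemize}

It remains to consider $f = \{(X_1,\dots,X_p) \mid f_1 = f_2\}$, whose variables
have weight $w+r$ as above. Put
$$ t_f := \{(X_1,\dots,X_p) \mid X_1,\dots,X_p : t_{f_1} = t_{f_2}\}. $$
By induction, $t_f$ denotes the set of those solutions whose components have
supports of size at most $(w+r)m$. We show that every solution $A$ is of this
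kind. The free variables of $f$ belong to enclosing equations, so by taking a
union we get a common support $P$ for their values, with $|P| \leq wm$. Let $G$
be the group of automorphisms of $B$ that fix $P$ pointwise. It fixes the
database on which the equation is being solved, so all images of $A$ under $G$
are solutions, and there are at most $2^m$ of them. With $Q$ from
Lemma~\ref{halving}, the set $P \cup Q$ supports every component of $A$, and has
size at most $(w+r)m$.
\end{proof}

\section{The parity query} \label{secparity}

We first trade the relation quantifiers for individual ones.

\begin{lemma} \label{rank}
For each expression $e$ over $\cal S$ with flat variables, there are a constant
$c \geq 1$ and first-order sentences $\psi_1,\psi_2,\dots$, with $\psi_m$ of
quantifier rank at most $cm$, such that
$$ e(B) \neq \emptyset \quad \Leftrightarrow \quad B \models \psi_m $$
whenever $e$ is $m$-bounded at size $|D|$.
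\end{lemma}
\begin{proof}
Let $t_e = \bigcup_j \{\bar u_j \mid \bar v_j : \varphi_j\}$ be the term from
Proposition~\ref{translation}. Its nonemptiness is expressed by the sentence
$\psi = \bigvee_j \exists \bar v_j\, \varphi_j$, which does not depend on $m$.
Write $\forall$ as $\neg\exists\neg$. To obtain $\psi_m$, replace each
subformula $\exists X\, \chi$, from the inside out, by
$$ \exists z_1 \dots \exists z_s \bigvee_{\theta \in \Theta_{k,s}} \chi_\theta. $$
Here $k$ is the arity of $X$, $s = w(X)\,m$, the $z_i$ are new variables, and
$\chi_\theta$ is $\chi$ with each atom $X(\bar y)$ replaced by
$\theta(\bar y,\bar z)$. By Lemma~\ref{definable}, this preserves the meaning at
level $m$. Neither the disjunction nor the quantifier-free $\theta$ adds to the
quantifier rank. So we can take for $c$ the number of quantifiers in $\psi$
times the largest weight (or times $1$ if there are no relation variables).
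\end{proof}

The main theorem of \cite{bpsv} now follows.

\begin{proposition} \label{parity}
No sparse expression of the equation algebra expresses parity.
\end{proposition}
\begin{proof}
Let $e$ be sparse, and let $B_n$ be the database with $n$ elements in which all
relations of $\cal S$, if any, equal the whole domain. Put
$m = \lceil \ell \log_2 (n+1) \rceil$, and take $n \geq 2$ so large that
$cm \leq n$. By (\ref{bounded}), $e$ is $m$-bounded at sizes $n$ and $n+1$. By
Lemma~\ref{game}, $B_n$ and $B_{n+1}$ agree on $\psi_m$. Hence $e(B_n)$ and
$e(B_{n+1})$ are both empty or both nonempty.
\end{proof}

The argument has a lot of room to spare.

\begin{corol}
If an expression with flat variables expresses parity, then there is a constant
$c$ such that, for every $n \geq c$, one of its equations has more than
$2^{\lfloor n/c \rfloor}$ solutions on some database with $n$ or $n+1$ elements.
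\end{corol}
\begin{proof}
Otherwise the preceding proof applies with $m = \lfloor n/c \rfloor$.
\end{proof}

Biskup et al.\ end their paper by noting that their method collapses the sparse
equation algebra to the relational algebra over the empty schema, and they
indicate that this extends to monadic schemas. Logarithmic supports are enough
for this as well.

\begin{corol}
Over a monadic schema, every sparse expression $e$ with flat output is
equivalent to a first-order formula, and hence to an expression of the standard
relational algebra.
\end{corol}
\begin{proof}
We first show that nonemptiness of $e$ is a first-order property. Let $d$ be the
number of colors, and choose $n_0 \geq 2$ such that
$n/d - 1 \geq c \lceil \ell \log_2 n \rceil$ for all $n > n_0$. Suppose that $B$
has $n$ elements, and more than $n_0$ of some color. Delete an element of the
most frequent color. At least $n/d-1$ elements of that color remain, so by
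Lemmas \ref{game} and~\ref{rank}, with $m = \lceil \ell \log_2 n \rceil$, the
deletion does not affect whether $e(B)$ is empty. Repeating this cuts every
color with more than $n_0$ elements down to exactly $n_0$, and leaves the others
alone. So nonemptiness depends only on the numbers of elements of each color,
counted up to $n_0$, and is therefore first-order.

Now let $e$ have arity $k$. Add new unary names $C_1,\dots,C_k$ to the schema,
and take a first-order sentence expressing nonemptiness of the sparse expression
$e \cap (C_1 \times \dots \times C_k)$. Replacing each atom $C_i(y)$ by
$y = x_i$, with $x_1,\dots,x_k$ new variables, gives a formula that defines $e$.
\end{proof}

\end{document}
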